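# Mean-Payoff and Total-Payoff Objectives in Countable Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-player games on countable, finitely branching weighted graphs, with the classical mean-payoff and total-payoff objectives. For four of these objectives, Bose, Ibsen-Jensen, Purser, Totzke and Vandenhove (2024) left open whether a step counter, possibly with finite memory, is enough to win. We settle all four cases. For three of them, including the standard objective that the lim inf of the average weight be nonnegative, we construct counterexamples. For the fourth, a step counter and one bit suffice. The counterexamples are tight: for every classical objective, it suffices to add to the step counter any unbounded number of memory modes, however slowly that number grows.

## 1 Introduction

**Background.** In a quantitative game, two players, Max and Min, move a token along the edges of a weighted graph. Let $x_t$ be the sum of the first $t$ weights. The total payoffs $\overline{\mathsf{TP}}$ and $\underline{\mathsf{TP}}$ are the lim sup and lim inf of $x_t$. The mean payoffs $\overline{\mathsf{MP}}$ and $\underline{\mathsf{MP}}$ are the lim sup and lim inf of $x_t/t$. Max may have to make one of these four payoffs $\ge 0$ or $>0$, or to make a total payoff $=+\infty$ or $>-\infty$. This gives twelve *classical objectives*, written $\underline{\mathsf{MP}}_{\ge0}$, $\overline{\mathsf{TP}}_{>0}$, and so on.

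Finite mean-payoff games have optimal memoryless strategies [3]. On infinite graphs, memoryless strategies still suffice for $\underline{\mathsf{MP}}_{>0}$ and $\underline{\mathsf{TP}}_{>-\infty}$ [8], but other variants need infinite memory [1]. The simplest infinite memory is a step counter, and strategies that use nothing else are called *Markov*. A step counter with one extra bit suffices for near-optimal play in the Big Match [5], and for Büchi objectives in countable Markov decision processes (MDPs) [6]. It does not suffice for lim inf mean-payoff thresholds in countable MDPs [7], but that lower bound uses chance moves.

**Example 1.** After an initial edge of weight $-1$, a game proceeds in rounds $i=1,2,\dots$. In round $i$, first Min and then Max chooses between a path with weights $0,0$ and a *peak*, a path with weights $i+1,-i-2$. The two paths end in the same vertex.

Max wins $\overline{\mathsf{TP}}_{>0}$ by peaking exactly when Min does not: round $i$ then starts with sum $-i$ and reaches sum $1$. Every Markov strategy loses. If it never peaks, Min never peaks either, and the sum stays at $-1$. Otherwise Min always peaks, and after the first round with two peaks the sum is never positive again. (The analogous fact for $\overline{\mathsf{TP}}_{\ge0}$ is shown in [1].)

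**The open problem.** Bose et al. [1] studied which classical objectives can be won with a step counter and finite memory on all finitely branching graphs with rational weights. They proved that:

- Markov strategies suffice for $\overline{\mathsf{MP}}_{\ge0}$ and $\overline{\mathsf{TP}}_{=+\infty}$;
- one extra bit is necessary and sufficient for $\overline{\mathsf{TP}}_{\ge0}$;
- no finite extra memory suffices for $\underline{\mathsf{TP}}_{\ge0}$ or $\underline{\mathsf{TP}}_{>0}$.

They left open the cases [1, Section 7]
$$\underline{\mathsf{MP}}_{\ge0},\qquad \overline{\mathsf{MP}}_{>0},\qquad \underline{\mathsf{TP}}_{=+\infty},\qquad \overline{\mathsf{TP}}_{>0},$$
which lie on the third level of the Borel hierarchy.

The partial answers we know of concern integer weights. For those, $\overline{\mathsf{TP}}_{>0}$ reduces to $\overline{\mathsf{TP}}_{\ge0}$ by a shift, and Casares, Ohlmann and Vandenhove [2] showed that memoryless strategies suffice for $\underline{\mathsf{TP}}_{=+\infty}$.

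**Our contributions.** First, a step counter and finite memory do not suffice for $\underline{\mathsf{MP}}_{\ge0}$ or $\overline{\mathsf{MP}}_{>0}$, even with weights in $\{-1,0,1\}$. The same holds for $\overline{\mathsf{TP}}_{>-\infty}$, the one classical objective not mentioned so far. They also fail for $\underline{\mathsf{TP}}_{=+\infty}$ with rational weights, in contrast to the integer case.

Secondly, a step counter and one bit suffice for $\overline{\mathsf{TP}}_{>0}$.

Thirdly, for every nondecreasing unbounded function $g$, all twelve objectives can be won with a step counter and $g(t)$ memory modes at time $t$. So our lower bounds, and those of [1] for $\underline{\mathsf{TP}}$, are tight. Table 1 gives the complete classification.

| Objective | Markov | + 1 bit | + finite memory | + any unbounded $g$ |
|---|:-:|:-:|:-:|:-:|
| $\underline{\mathsf{MP}}_{>0}$, $\underline{\mathsf{TP}}_{>-\infty}$, $\overline{\mathsf{MP}}_{\ge0}$, $\overline{\mathsf{TP}}_{=+\infty}$ | Y | Y | Y | Y |
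| $\overline{\mathsf{TP}}_{\ge0}$ | N | Y | Y | Y |
| $\overline{\mathsf{TP}}_{>0}$ | N | **Y** | **Y** | **Y** |
| $\underline{\mathsf{TP}}_{\ge0}$, $\underline{\mathsf{TP}}_{>0}$ | N | N | N | **Y** |
| $\underline{\mathsf{MP}}_{\ge0}$, $\overline{\mathsf{MP}}_{>0}$, $\underline{\mathsf{TP}}_{=+\infty}$, $\overline{\mathsf{TP}}_{>-\infty}$ | **N** | **N** | **N** | **Y** |

*Table 1. Which strategies suffice on finitely branching graphs with rational weights. Bold entries are proved here.*

The upper bounds build on the idea of Kiefer, Mayr, Shirmohammadi and Totzke [6]: divide the play into finite regions, called *bubbles*, and record whether the goal has been met in the current one. Bose et al. [1] brought bubbles to games and combined them with imitating a worst history. We add two ingredients. The gap between the real sum and the imitated sum never decreases, and one short record per bubble is enough to recover the payoff.

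The lower bounds disable the step counter by equalizing path lengths, as in [6]. Number-matching gadgets and the use of Ramsey's theorem against finite memory appear in [1]. In our gadgets, matching too generously is also harmful.

## 2 Preliminaries

**Arenas.** An *arena* is a countable directed graph with an initial vertex and rational edge weights. Each vertex belongs to Max or to Min and has a finite, nonzero number of outgoing edges. A *history* is a finite path from the initial vertex, and a *play* is an infinite one. We write $\mathrm{sum}(h)$ for the total weight of a history $h$. An arena is *layered* if all histories ending in the same vertex have the same length.

**Strategies.** A *strategy* $\sigma$ maps each history ending in a Max vertex to an outgoing edge. Histories and plays that follow $\sigma$ are *$\sigma$-histories* and *$\sigma$-plays*. The strategy *wins* if every $\sigma$-play satisfies the objective.

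**Strategy classes.** Let $g:\mathbb N\to\{1,2,\dots\}$. A *$g$-Markov* strategy has, for each time $t$, a set of at most $g(t)$ *modes*, and it has an initial mode. Its move depends only on the time, the mode and the vertex. Its next mode depends only on the time, the mode and the edge taken. It is *Markov* if $g=1$, *1-bit Markov* if $g=2$, and *finite-memory Markov* if $g$ is bounded.

For a Max vertex $q$, let $P_\sigma(q)$ be the set of moves made at $q$ in $\sigma$-plays. In a layered arena the vertex determines the time. Hence, if $\sigma$ is $g$-Markov with $g\le M$, then
$$|P_\sigma(q)|\le M\quad\text{for every Max vertex } q. \tag{1}$$

**Parity games.** Besides König's lemma and the infinite Ramsey theorem, we use the following result.

**Theorem 2** (Grädel and Walukiewicz [4]). *Consider a game between Even and Odd on a graph whose vertices carry priorities in $\mathbb N$. Odd wins a play iff some priority occurs infinitely often and the least such priority is odd. Then from every vertex one of the players has a memoryless winning strategy.*

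## 3 The Lower Bound

The following theorem settles three of the four open cases, and also $\overline{\mathsf{TP}}_{>-\infty}$.

**Theorem 3.** *For each of the objectives $\underline{\mathsf{MP}}_{\ge0}$, $\overline{\mathsf{MP}}_{>0}$, $\overline{\mathsf{TP}}_{>-\infty}$ and $\underline{\mathsf{TP}}_{=+\infty}$ there is a layered arena in which*

1. *Max has a winning strategy, and*
2. *no finite-memory Markov strategy wins.*

*The weights lie in $\{-1,0,1\}$ for the first three objectives. For the last, they are dyadic rationals in $[-1,1]$.*

We outline the argument here. Appendix A contains the complete proof.

**Intuition behind the construction.** In the first three arenas Min holds a *budget* $j\in\{0,\dots,k\}$. She can spend a unit on a move that hurts Max, and Max can survive any finite number of such moves. She can also *test* him. In a test the budget is erased from the vertex and survives only in the sum, and Max names the new budget $a$. If $a<j$, the sum drops enough to hurt him. If $a>j$, he has refilled Min's budget.

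**Good strategies.** Max wins by always answering $a=j$.

**No good finite-memory Markov strategies.** By (1), a strategy with at most $k$ modes omits some answer $z$ in infinitely many rounds. Min tests only in these rounds and keeps her budget at $z$ or above. Each answer is then either too low or at least $z+1$. In the second case she spends a unit and is still at $z$ or above. Either way she hurts Max infinitely often.

**Sums tending to infinity.** For $\underline{\mathsf{TP}}_{=+\infty}$, Min instead owes a debt with a deadline. She repeatedly offers a table of debts and deadlines, containing one entry that is at least as good for Max as the current one. By Ramsey's theorem, she can make Max's possible choices independent of the deadlines. Tiny payments then force him to let the debt vanish or to choose a larger debt with a much later deadline. In this way Min pays only a finite total.

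## 4 The Upper Bound

We first explain how the memory is used. Since a larger sum never hurts, Max can imitate a winning strategy $\sigma$ on the poorest $\sigma$-history that reaches the current vertex at the current time. The difficulty is that the imitated history keeps changing, so any progress it has made can be lost. We therefore cut time into bubbles and keep a record of progress per bubble. Max switches only between histories with the same record.

Fix a strategy $\sigma$. A *summary* is any function $s$ on $\sigma$-histories. A triple $(t,v,m)$ is *realized* if some $\sigma$-history of length $t$ ends in $v$ and has summary $m$. There are finitely many such histories. Fix one of least sum and call it $h(t,v,m)$.

Define a strategy $\sigma_s$ whose modes are summaries. Its initial mode is the summary of the empty history. At time $t$, in vertex $v$ and mode $m$, let $h=h(t,v,m)$. If $v$ belongs to Max, the strategy plays $\sigma(h)$. After an edge $e$ is taken, the mode becomes $s(he)$. On triples that are not realized, $\sigma_s$ is arbitrary.

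**Lemma 4.** *Consider a $\sigma_s$-play with vertices $v_t$, edges $e_t$, modes $m_t$ and sums $x_t$. Every triple $(t,v_t,m_t)$ is realized. With $h_t=h(t,v_t,m_t)$ and $\gamma_t=x_t-\mathrm{sum}(h_t)$, we have*
$$x_{t+1}=\gamma_t+\mathrm{sum}(h_te_t)\qquad\text{and}\qquad 0=\gamma_0\le\gamma_1\le\gamma_2\le\cdots.$$

*Proof.* The empty history realizes the first triple. If $h_t$ exists, then $h_te_t$ is a $\sigma$-history that realizes $(t+1,v_{t+1},m_{t+1})$. The equation holds because $e_t$ adds the same weight to $x_t$ and to $\mathrm{sum}(h_t)$. By minimality, $\mathrm{sum}(h_{t+1})\le\mathrm{sum}(h_te_t)$, and so $\gamma_{t+1}\ge\gamma_t$. ∎

We can now settle the fourth open case. By Example 1, the bit cannot be dropped.

**Theorem 5.** *If Max wins $\overline{\mathsf{TP}}_{>0}$ in an arena, then he wins with a 1-bit Markov strategy.*

*Proof.* **Choice of $\sigma$.** Consider the game on triples $(v,t,x)$ obtained by recording the time $t$ and the sum $x$ in the vertex. Give $(v,t,x)$ the priority $2\lceil 1/x\rceil+1$ if $x>0$, and the priority $2t$ otherwise.

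No even priority occurs twice in a play. Some odd priority occurs infinitely often iff $\limsup x_t>0$. Thus Max's objective is exactly that of Odd. By Theorem 2, he has a winning strategy $\sigma$ whose move depends only on the vertex, the time and the sum.

**The bubbles.** Let $T_0=0$. Given $T_{i-1}$, choose $T_i>T_{i-1}$ such that every $\sigma$-history of length $T_i$ has a positive sum at some time in $B_i=(T_{i-1},T_i]$. If there were no such $T_i$, König's lemma would give a $\sigma$-play with no positive sum after time $T_{i-1}$. This is impossible because $\sigma$ wins.

**The 1-bit strategy.** For a $\sigma$-history $h$ of length $t\in B_i$, let $s(h)=1$ if $h$ has a positive sum at some time in $(T_{i-1},t]$. Otherwise, and for the empty history, let $s(h)=0$. Then $\sigma_s$ is 1-bit Markov.

**The strategy wins.** Take a $\sigma_s$-play, with the notation of Lemma 4.

Suppose first that $\gamma_t=0$ for all $t$. Then $h_t$ always has the same last vertex, length and sum as the actual history. By the choice of $\sigma$, the play is a $\sigma$-play, so it is winning.

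Otherwise there is $\gamma>0$ with $\gamma_t\ge\gamma$ for all large $t$. The triple at time $T_i$ is realized, so $m_{T_i}=1$ for every $i\ge1$. Let $t+1$ be the first time in $B_i$ at which the mode is $1$. Then $s(h_te_t)=1$, and either $t=T_{i-1}$ or $s(h_t)=0$. In both cases $\mathrm{sum}(h_te_t)>0$, and Lemma 4 gives $x_{t+1}>\gamma_t$. This happens in every bubble, so $\limsup x_t\ge\gamma>0$. ∎

For the general upper bound, we keep the record of each bubble instead of overwriting it.

**Theorem 6.** *Let $g$ be nondecreasing and unbounded, and let $f\in\{\overline{\mathsf{TP}},\underline{\mathsf{TP}},\overline{\mathsf{MP}},\underline{\mathsf{MP}}\}$. For every strategy $\sigma$ there is a $g$-Markov strategy $\sigma'$ such that every $\sigma'$-play $\rho'$ satisfies $f(\rho')\ge f(\rho)$ for some $\sigma$-play $\rho$. In particular, $g$-Markov strategies suffice for all twelve classical objectives.*

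*Proof.* **The bubbles.** Choose $0=T_0<T_1<\cdots$ with $g(T_{i-1})\ge i!$ for all $i\ge1$, and let $B_i=(T_{i-1},T_i]$.

**The summary.** Fix an increasing homeomorphism $\phi:[-\infty,+\infty]\to[0,1]$. The *level* of a sum $x$ at time $t\in B_i$ is $\lfloor i\,\phi(x)\rfloor$ for the total payoffs and $\lfloor i\,\phi(x/t)\rfloor$ for the mean payoffs. It lies in $\{0,\dots,i-1\}$ and is nondecreasing in $x$.

For a play $\rho$, let $z_i(\rho)$ be its largest level in $B_i$ if $f$ is a lim sup, and its smallest level in $B_i$ if $f$ is a lim inf. The rounding error in $z_i(\rho)/i$ is at most $1/i$. Hence, in these two cases respectively,
$$\phi(f(\rho))=\limsup_i z_i(\rho)/i\qquad\text{or}\qquad\phi(f(\rho))=\liminf_i z_i(\rho)/i. \tag{2}$$

The summary of a history of length $t\in B_i$ is $(z_1,\dots,z_i)$, where $z_i$ is computed over $(T_{i-1},t]$. The empty history has the empty summary. There are at most $i!\le g(t)$ summaries at time $t$, so $\sigma'=\sigma_s$ is $g$-Markov.

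**Comparison of plays.** Let $\rho'$ be a $\sigma'$-play. The mode $m_{t+1}=s(h_te_t)$ arises from $m_t=s(h_t)$ by entering the level of $\mathrm{sum}(h_te_t)$ into the record of the current bubble. Records of earlier bubbles do not change. So there is a sequence $\hat z_1,\hat z_2,\dots$ with $m_{T_i}=(\hat z_1,\dots,\hat z_i)$ for all $i$. By Lemma 4, $\mathrm{sum}(h_te_t)\le x_{t+1}$ for all $t$. Therefore $\hat z_i\le z_i(\rho')$.

For each $i$, the set of $\sigma$-histories of length $T_i$ with summary $(\hat z_1,\dots,\hat z_i)$ is finite, and it is nonempty by Lemma 4. Truncating a member of the $(i+1)$-th set gives a member of the $i$-th set. By König's lemma there is a $\sigma$-play $\rho$ with $z_i(\rho)=\hat z_i$ for all $i$. Now (2) yields $f(\rho)\le f(\rho')$. ∎

Theorems 3 and 6, together with the lower bounds of [1] for $\underline{\mathsf{TP}}_{\ge0}$ and $\underline{\mathsf{TP}}_{>0}$, give an exact criterion.

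**Corollary 7.** *Let $g$ be nondecreasing. For each of the six objectives in the last two rows of Table 1, $g$-Markov strategies suffice in all arenas if and only if $g$ is unbounded.*

## References

[1] S. Bose, R. Ibsen-Jensen, D. Purser, P. Totzke, P. Vandenhove. The power of counting steps in quantitative games. *CONCUR*, 2024. Extended version: arXiv:2406.17482.

[2] A. Casares, P. Ohlmann, P. Vandenhove. A positional $\mathbf\Pi^0_3$-complete objective. arXiv preprint, 2024.

[3] A. Ehrenfeucht, J. Mycielski. Positional strategies for mean payoff games. *International Journal of Game Theory* 8:109–113, 1979.

[4] E. Grädel, I. Walukiewicz. Positional determinacy of games with infinitely many priorities. *Logical Methods in Computer Science* 2(4), 2006.

[5] K. A. Hansen, R. Ibsen-Jensen, A. Neyman. The Big Match with a clock and a bit of memory. *Mathematics of Operations Research* 48(1):419–432, 2023.

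[6] S. Kiefer, R. Mayr, M. Shirmohammadi, P. Totzke. Büchi objectives in countable MDPs. *ICALP*, 2019.

[7] R. Mayr, E. Munday. Strategy complexity of point payoff, mean payoff and total payoff objectives in countable MDPs. *Logical Methods in Computer Science* 19(1), 2023.

[8] P. Ohlmann, M. Skrzypczak. Positionality in $\Sigma^0_2$ and a completeness result. *STACS*, 2024.

## A The Lower Bound: Full Details

For each of the first three objectives of Theorem 3, we build a family of arenas indexed by $k\ge1$. The three families share the following format.

**Rounds.** Let $u_0=0$. Choose positive integers $u_1<u_2<\cdots$ such that $i!$ divides $u_i$ and
$$t_i:=15k(u_0+\dots+u_{i-1})\le u_i/i .$$
Round $i\ge1$ runs from time $t_i$ to time $t_{i+1}$. It consists of five *segments*, each a path of $3ku_i$ edges.

Let $|c|\le3k$, with $cu_i$ an integer. A segment with *increment* $c$ has $|c|u_i$ edges of weight $\operatorname{sgn}(c)$, and its other edges have weight $0$. The first segment of every round has increment $0$. We write $\langle c_1,\dots,c_r\rangle$, with $r\le4$, for a round whose next segments have increments $c_1,\dots,c_r$ and whose remaining segments have increment $0$.

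The *heights* of this round are $0,\ c_1,\ c_1+c_2,\ \dots$. In a given play, let $\mathrm{hi}_i$ and $\mathrm{lo}_i$ be the largest and smallest height of round $i$.

**Lemma 8.** *A play made of such rounds satisfies $\overline{\mathsf{MP}}>0$ iff $\limsup_i\mathrm{hi}_i>0$. It satisfies $\underline{\mathsf{MP}}\ge0$ iff $\mathrm{lo}_i\to0$.*

*Proof.* Along the first segment of a round, $x_t$ is constant and so $x_t/t$ is monotone. Hence both mean payoffs can be computed from the times $t\in[t_i+3ku_i,\,t_{i+1}]$ alone.

At such a time, $x_t=x_{t_i}+yu_i$ for some $y\in[\mathrm{lo}_i,\mathrm{hi}_i]$, and both endpoints are attained. Moreover $|x_{t_i}|\le t_i\le u_i/i$ and $3k\le t/u_i\le16k$. Thus $x_t/t=\lambda y+o(1)$, where $\lambda=u_i/t\in[\frac1{16k},\frac1{3k}]$. Both claims follow. ∎

**Vertices.** Round $i$ starts in a Min vertex $(i,n,j)$, with *stage* $0\le n<i$ and *budget* $0\le j\le k$. The initial vertex is $(1,0,k)$. The paths described below merge only at named vertices, and only the vertices named $q$ belong to Max. All segments of round $i$ have the same length, so the arenas are layered. They are finitely branching and have weights in $\{-1,0,1\}$.

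**Lemma 9.** *For each of $\underline{\mathsf{MP}}_{\ge0}$, $\overline{\mathsf{MP}}_{>0}$ and $\overline{\mathsf{TP}}_{>-\infty}$, and each $k\ge1$, there is such an arena in which Max wins, but every strategy $\sigma$ with $|P_\sigma(q)|\le k$ for all $q$ loses.*

*Proof.* **The objective $\underline{\mathsf{MP}}_{\ge0}$.** At $(i,n,j)$, Min has the following options.

- *Wait:* follow $\langle0\rangle$ to $(i+1,n,j)$.
- *Spend*, if $j\ge1$: follow $\langle-\frac1{n+1}\rangle$ to $(i+1,n,j-1)$.
- *Reset:* follow $\langle0\rangle$ to $(i+1,n+1,k)$.
- *Test:* follow $\langle k-j,\ a-k\rangle$ to $(i+1,n,a)$. The segment with increment $k-j$ ends in a vertex $q_{i,n}$ common to all $j$, where Max chooses $a\in\{0,\dots,k\}$.

Suppose Max always answers $a=j$. Then only spending rounds have a negative height. Stage $n$ contains at most $k$ of them, each with lowest height $-\frac1{n+1}$. So $\mathrm{lo}_i\to0$, and Max wins by Lemma 8.

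Now let $\sigma$ be as in the statement. There are $k+1$ answers, so for each $n$ some answer $z_n$ is missing from $P_\sigma(q_{i,n})$ for infinitely many $i$. In stage $n$, Min repeats the following. She waits for such a round and tests. In the next round she resets if $a<j$, and spends otherwise.

Her budget in stage $n$ is at least $z_n$ before every test. Indeed, it starts at $k$. If $a\ge j\ge z_n$, then $a\ne z_n$ gives $a\ge z_n+1$, so spending is allowed and leaves at least $z_n$.

If she resets infinitely often, then infinitely many tests have the height $a-j\le-1$. Otherwise she spends infinitely often in one stage. In both cases $\mathrm{lo}_i\not\to0$, and $\sigma$ loses.

**The objective $\overline{\mathsf{MP}}_{>0}$.** At $(i,n,j)$, Min has two options.

- *Wait:* follow $\langle\frac1{n+1}\rangle$ to $(i+1,n,j)$.
- *Test:* follow $\langle-k-j,\ a,\ c\rangle$. The segment with increment $-k-j$ ends in a vertex $q_i$ common to all $n$ and $j$, where Max chooses $a\in\{0,\dots,k\}$. After the segment with increment $a$, Min chooses one of the following.
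  - *Spend*, if $a\ge1$: then $c=0$, and the round ends in $(i+1,i,a-1)$.
  - *Reset:* then $c=k+1$, and the round ends in $(i+1,i,k)$.

Suppose Max always answers $a=j$. Then every reset reaches height $1$. If there are only finitely many resets, there are only finitely many tests, and Min eventually waits forever in a fixed stage. In both cases $\limsup\mathrm{hi}_i>0$, so Max wins.

Now let $\sigma$ be as in the statement. Some answer $z$ is missing from $P_\sigma(q_i)$ for infinitely many $i$. Min tests in exactly these rounds. She resets if $a<j$ and spends otherwise. As before, her budget stays at least $z$ and spending is allowed whenever she needs it.

All heights of her tests are nonpositive: $a-k-j\le0$ always holds, and $a-j+1\le0$ holds at a reset. The stage tends to infinity, so the heights of the waiting rounds tend to $0$. Hence $\mathrm{hi}_i\to0$, and $\sigma$ loses.

**The objective $\overline{\mathsf{TP}}_{>-\infty}$.** We take the previous arena and change only the increments. Waiting is now $\langle0\rangle$, and a test is
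$$\langle\,2ku_n/u_i-2k-j,\ \ a,\ \ c,\ \ -c\,\rangle,$$
with $c=0$ for spending and $c=2k$ for a reset. By induction, the sum at $(i,n,j)$ is $E-2ku_n$. Here $E$ is the total of the errors $(a-j)u_{i'}$ made in the tests of rounds $i'<i$. Note that $|E|\le t_i\le u_i/i$.

If Max always answers $a=j$, then every reset reaches the sum $0$. If there are only finitely many resets, the sum is eventually constant. So Max wins.

Against $\sigma$, Min follows the same rule as for $\overline{\mathsf{MP}}_{>0}$. Consider a test in round $i$. After the segment with increment $a$, the sum is $E+(a-j-2k)u_i$. A reset, which she uses only if $a<j$, raises it temporarily to $E+(a-j)u_i$. Both values are at most $-(1-1/i)u_i$. From the end of the round to the Max vertex of the next test, the sum does not increase. Since she tests infinitely often, $x_t\to-\infty$, and $\sigma$ loses. ∎

**Lemma 10.** *There is a layered arena with dyadic weights in $[-1,1]$ in which Max wins $\underline{\mathsf{TP}}_{=+\infty}$, but every strategy $\sigma$ with $\sup_q|P_\sigma(q)|<\infty$ loses.*

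*Proof.* **The arena.** Let $G_i$ be the set of multiples of $2^{-i}$ in $[0,1]$. Round $i\ge1$ starts in a Min vertex $(i,\mu,d,\ell)$, with *debt* $\mu\in G_{i-1}$, *deadline* $d\in\mathbb N$ and $\ell\in\mathbb N$. The initial vertex is $(1,0,0,0)$. A round has four parts.

1. Min climbs an infinite path with weights $+1$. For any $\ell'>\ell$, she may leave it after $\ell'-\ell$ edges and descend along $\ell'-\ell$ edges of weight $-1$.
2. She chooses a *table* $D:G_i\to\{0,\dots,\ell'\}$, which must satisfy $D(\mu)\le d$ if $\mu>0$. An edge of weight $0$ leads to the Max vertex $q(i,D,\ell')$.
3. Max chooses $\theta\in G_i$, by an edge of weight $0$.
4. Min chooses a *payment* $w\in G_i$ with $w\le\theta$. If $D(\theta)\le i$, she must choose $w=\theta$. An edge of weight $w$ leads to $(i+1,\theta-w,D(\theta),\ell')$.

Paths merge only at the named vertices. The arena is finitely branching. It is layered, because $(i,\mu,d,\ell)$ is reached only at time $2\ell+3(i-1)$, and $q(i,D,\ell')$ only at time $2\ell'+3i-2$.

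If Min climbs forever, Max wins. Otherwise $\underline{\mathsf{TP}}$ equals the sum of all payments.

**A winning strategy.** Max chooses $\theta=1$ if $\mu=0$, and $\theta=\mu$ otherwise. While the debt is positive, its deadline cannot increase. So each debt of $1$ is paid in full after finitely many rounds, and the payments sum to infinity.

Now let $|P_\sigma(q)|\le M$ for all $q$. We construct a $\sigma$-play with infinitely many rounds and a finite total payment. Write $\mu_i,d_i,D_i,\theta_i$ for the values in round $i$.

**Homogeneous tables.** A set $Z\subseteq\mathbb N$ of size $|G_i|+1$ determines $\ell'=\max Z$ and a strictly increasing table $D$ with range $Z\setminus\{\ell'\}$. Colour $Z$ by $P_\sigma(q(i,D,\ell'))$, viewed as a subset of $G_i$. The colour is empty if no $\sigma$-play visits that vertex.

Apply Ramsey's theorem for $i=1,2,\dots$ in turn. This gives infinite sets $H_1\supseteq H_2\supseteq\cdots$ with $\min H_i>i$, and sets $P_i\subseteq G_i$ with $|P_i|\le M$, such that every $Z\subseteq H_i$ of size $|G_i|+1$ has colour $P_i$.

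**The payments.** Divide the rounds into *epochs* $[r_e,r_{e+1})$, where $1=r_1<r_2<\cdots$. By the pigeonhole principle, we can make epoch $e$ long enough to contain $M+1$ *pay rounds* $i$ that all have the same set
$$\{\lfloor2^e\theta\rfloor:\theta\in P_i\}.$$
Min pays $\min(2^{-e},\theta_i)$ in these rounds and $0$ in all others. These amounts lie in $G_i$ because $i\ge e$. Their total is at most $M+1$.

Call round $i$ *free* if $\mu_i=0$ or $\theta_i>\mu_i$.

*Claim. If Min pays as described and $\theta_i\in P_i$ throughout epoch $e$, then that epoch contains a free round.*

Suppose not. Then $\mu_i>0$ and $\theta_i\le\mu_i$ throughout the epoch. So Min pays the full $2^{-e}$ in each of the first $M$ pay rounds, and $\theta_i$ falls by at least $2^{-e}$ from each pay round to the next. Thus $\lfloor2^e\theta_i\rfloor$ takes $M+1$ different values in a set of size at most $M$. This contradiction proves the claim.

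**The deadlines.** It remains to choose legal tables such that $\theta_i\in P_i$ and $D_i(\theta_i)>i$ in every round.

For a round $f$ in epoch $e$, put $R(f)=r_{e+2}$. For $i\le R$, call a number $d$ *$(i,R)$-safe* if $d\in H_R$ and at least $|G_{i+1}|+\dots+|G_R|$ elements of $H_R$ lie below $d$. Min maintains the following invariant:

> $D_i(\theta_i)$ is $(i,R(f))$-safe, where $f$ is the last free round up to and including $i$.

Round $1$ is free, so $f$ always exists. Suppose the rounds before $i$ have been played as required. Min builds a strictly increasing table $D_i$ in two parts.

- *The entries for $\theta\le\mu_i$, if $\mu_i>0$.* Let $f$ be the last free round before $i$. Then $i<R(f)$, since otherwise a whole epoch would lie strictly between $f$ and $i$, contrary to the claim. By the invariant, $d_i$ is $(i-1,R(f))$-safe. Min fills these entries with the largest elements of $H_{R(f)}$ below $d_i$. She uses at most $|G_i|$ elements, so each of them is $(i,R(f))$-safe.
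- *All other entries.* Min uses larger numbers that are $(i,R(i))$-safe. Every sufficiently large element of $H_{R(i)}$ qualifies.

She climbs to some $\ell'\in H_i$ that exceeds $\ell$ and all entries, and she offers $D_i$. The table is legal, since $D_i(\mu_i)<d_i$ whenever $\mu_i>0$. All its entries lie in $H_i$. Hence $\theta_i\in P_i$ and $D_i(\theta_i)>i$, so the planned payment is allowed. Round $i$ is free exactly when Max picks an entry of the second kind, so the invariant is preserved.

The resulting $\sigma$-play has $\underline{\mathsf{TP}}\le M+1$, and $\sigma$ loses. ∎

*Proof of Theorem 3.* For $\underline{\mathsf{TP}}_{=+\infty}$, combine Lemma 10 with (1).

For each of the other three objectives, start with an infinite path of Min vertices with weights $1$. Add an edge of weight $0$ from its $k$-th vertex to the initial vertex of the $k$-th arena of Lemma 9. The result is layered and finitely branching.

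A play that stays on the path satisfies the objective, and none of the three objectives depends on a finite prefix. So Max wins by Lemma 9. Against a strategy with a step counter and at most $M$ modes, Min enters the arena with $k=M$. There the strategy loses, by (1) and Lemma 9. ∎
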